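# Exact monotone shortcuts to adiabaticity at any driving strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shortcuts to adiabaticity for thermally isolated systems are constructed without the weak-driving approximation and without singular protocols. For every finite quantum system and every change of its external parameter, there is a smooth monotone protocol of finite duration whose work equals the quasistatic work exactly. No auxiliary term is added to the Hamiltonian, and degeneracies, resonances and level crossings are allowed. The proof combines echoes, which remove transitions order by order, with one adjustable segment that removes the remainder. For the transverse-field Ising chain of $N$ spins, such a protocol exists with switching time $O(N\log N)$, even across the critical point. Every field protocol that connects the two ground states needs a time of order at least $N$.

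## I. Introduction

A thermally isolated system driven in finite time usually absorbs more than the quasistatic work. A protocol that avoids this excess, by restoring all level populations at its end, is a shortcut to adiabaticity. Counterdiabatic driving always provides one [1], but it needs operators that the original Hamiltonian does not contain. In the Ising chain these are many-spin interactions [2].

If only the original parameter is varied, protocols with null excess work are known in linear response [3]. Nazé [4] proposed a general form for them, for any system and any switching time: a straight line plus Dirac deltas and their derivatives at the endpoints. That result holds to second order in the driving amplitude, and its general derivation assumes that an infinite linear system is solvable. The singular terms also take the parameter outside the range where linear response is justified. A later study bounds the driving speed, still within linear response [5].

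Beyond linear response, the closest general results come from control theory. Petiziol *et al.* [6] showed that the counterdiabatic term lies in the dynamical Lie algebra, and approximated it by fast oscillations. Controllability theorems give exact transfers [7,8], with controls that are free to move back and forth. Sequences of jumps along the adiabatic path are exact for special families of Hamiltonians [9]. Can an ordinary ramp, smooth and never turning back, be an exact shortcut for an arbitrary system?

I show that it can, for every finite quantum system and every driving strength (Theorem 1). For weak driving, the switching time stays bounded while the excess work vanishes identically, and not only at second order.

I then determine the switching time for the Ising chain up to a logarithm (Theorem 2). For this model, optimized continuous ramps are known to reduce the excitations [10–13], and numerical optimization points to times linear in $N$ [11,12]; see Ref. [14] for a frustrated ring. Exact preparation has been proved for circuits that alternate the field and the coupling [15,16]. I know of no earlier proof that a monotone ramp can leave no excitations at all.

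## II. Preliminaries

Set $\hbar=1$. Let $\mathcal H(\lambda)$ be a finite Hermitian matrix, real-analytic on an open interval $I$ that contains $\lambda_0$ and $\lambda_1=\lambda_0+\delta\lambda$. The main case is $\mathcal H_0+\lambda V$. By Rellich's theorem [17],

$$\mathcal H(\lambda)=\sum_jE_j(\lambda)P_j(\lambda),$$

where the eigenvalues $E_j$ and the orthogonal projections $P_j$ are analytic on $I$, and the $E_j$ are distinct as functions. A *crossing* is a point where two of them coincide. A compact interval contains finitely many crossings.

A protocol $\lambda(t)$, $0\le t\le\tau$, with propagator $U$ is a *shortcut* if

$$UP_j(\lambda_0)U^\dagger=P_j(\lambda_1)\quad\text{for all }j. \tag{1}$$

For an initial state $\rho_0$, canonical at any temperature for instance, its work is

$$W=\sum_j\operatorname{tr}\{\rho_0P_j(\lambda_0)\}\,[E_j(\lambda_1)-E_j(\lambda_0)].$$

This is the quasistatic work, so $W_{\rm ex}=0$. I call a protocol *smooth* if it is $C^\infty$ and all its derivatives vanish at both ends. Smooth protocols can be joined.

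Let $\mathfrak g$ be the real Lie algebra generated by the matrices $i\mathcal H(\lambda)$. Let $G$ be its connected Lie group, with the bi-invariant metric given by the Hilbert–Schmidt norm on $\mathfrak g$. All propagators belong to $G$.

Define Kato's transport [17] by

$$R'=\mathcal AR,\qquad R(\lambda_0)=1,\qquad \mathcal A=\sum_jP_j'P_j .$$

With $\Pi_j=P_j(\lambda_0)$, it satisfies $R\Pi_jR^\dagger=P_j$. Away from crossings, $\operatorname{ad}_{i\mathcal H}$ multiplies the block $P_lYP_j$ by $\zeta=i(E_l-E_j)$. The matrix $\mathcal A$ is obtained from $i\mathcal H'$ by multiplying each off-diagonal block by $-1/\zeta$ and deleting the diagonal blocks. By interpolation, this operation is a real polynomial in $\operatorname{ad}_{i\mathcal H}$. Hence $\mathcal A\in\mathfrak g$, as observed in Ref. [6]. By continuity this also holds at crossings, so $R\in G$.

For a protocol from $\lambda$ to $\lambda'$, I use the propagator in the moving frame, $X=R(\lambda')^\dagger UR(\lambda)\in G$. It obeys

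$$\dot X=(-iD-\dot\lambda R^\dagger\mathcal AR)X,\qquad D(\lambda)=\sum_jE_j(\lambda)\Pi_j. \tag{2}$$

Write $Y^\perp=Y-\sum_j\Pi_jY\Pi_j$ for the off-diagonal part of $Y$. The protocol is a shortcut exactly when $X^\perp=0$.

If $x$ is not a crossing, the map $Y\mapsto Y^\perp$ is a real polynomial in $\operatorname{ad}_{iD(x)}$. Therefore $\mathfrak m=\{Y^\perp:Y\in\mathfrak g\}$ is a subspace of $\mathfrak g$, and $\operatorname{ad}_{iD(x)}$ is invertible on it.

## III. Null excess work

**Theorem 1.** *For every such $\mathcal H$, every $\lambda_0,\lambda_1\in I$ and every $v_{\max}>0$, there is a finite $\tau_0$ with the following property. For each $\tau\ge\tau_0$ there is a smooth monotone shortcut from $\lambda_0$ to $\lambda_1$, of duration $\tau$, with $|\dot\lambda|\le v_{\max}$. If $\lambda_0$ is not a crossing, one value of $\tau_0$ serves for all sufficiently small $\delta\lambda$.*

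It suffices to find one duration, because a final pause preserves Eq. (1). Assume $\delta\lambda>0$; otherwise replace $\lambda$ by $-\lambda$. In the first three steps, $x$ is a fixed point that is not a crossing, $D=D(x)$ and $E_j=E_j(x)$.

A *profile* is a smooth nondecreasing function $f$ on some interval $[0,a]$, rising from $0$ to some $L>0$. Let $X_f(y,\epsilon)$ be the moving-frame propagator of the protocol $y+\epsilon f(t)$. It is analytic near $(x,0)$, and $X_f(y,0)=e^{-iaD(y)}$.

The plan, to cancel high orders by symmetric repetition and then adjust a nondegenerate control, follows Sussmann's approach to local controllability [18]. Here every operation must also preserve monotonicity.

### A. An adjustable profile

**Lemma 1.** *There are an integer $\nu\ge0$ and a profile $f_0$, containing pauses of positive lengths $\mathbf t=(t_1,\dots,t_n)$, with the following property. For small $\epsilon>0$, put $X=X_{f_0}(x,\epsilon)$ and $\xi_i=X^{-1}\partial X/\partial t_i$. Then every $\xi\in\mathfrak g$ can be written as $\sum_i c_i\xi_i$ with $|c|\le C\epsilon^{-\nu}\|\xi\|$.*

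*Proof.* I begin with the standard accessibility argument [7]. Consider the maps

$$\mathbf t\mapsto e^{-it_n\mathcal H(x_n)}\cdots e^{-it_1\mathcal H(x_1)},\qquad x_i\in I,\quad t_i\in\mathbb R .$$

Choose $n$, the $x_i$ and $\mathbf t$ so that the rank of the derivative is as large as possible. The rank is then locally constant, and the local image is a submanifold of $G$. Each vector field $Y\mapsto-i\mathcal H(\lambda)Y$ is tangent to it, since otherwise one more factor would raise the rank. Their brackets are tangent too, so the rank is $\dim\mathfrak g$.

Thus some maximal minor of the logarithmic derivative is a nonzero analytic function on $I^n\times\mathbb R^n$. It cannot vanish on an open set. It is therefore nonzero at a point with $x<x_1<\dots<x_n$ and all $t_i>0$.

Let $f_0$ be the staircase that pauses for a time $t_i$ at height $x_i-x$, with each jump replaced by a short smooth ramp. If the ramps are short enough, the minor remains nonzero at $\epsilon=1$. It is analytic in $\epsilon$ near $[0,1]$, so it vanishes at $\epsilon=0$ to some finite order $\nu$. Cramer's rule gives the bound. ∎

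### B. Echoes

Say that $f$ has *order* $r$ if

$$X_f(x+\eta,\epsilon)^\perp=O\big((|\eta|+|\epsilon|)^r\big).$$

Every profile has order $1$.

**Lemma 2.** *For every $r$, any profile can be prolonged to a profile of order $r$.*

The proof uses the half-period delay of input shaping [19], nested as in concatenated dynamical decoupling [20].

*Proof.* Suppose $f$ has order $r$. For $j\ne l$, let $Z_{jl}(\eta,\epsilon)$ be the homogeneous part of degree $r$ in the Taylor series of $\Pi_jX_f(x+\eta,\epsilon)\Pi_l$.

Form a new profile from $f$, then a pause of length $\theta$, then a copy of $f$ raised by $L$. Its propagator is

$$X_f(y+\epsilon L,\epsilon)\,e^{-i\theta D(y+\epsilon L)}\,X_f(y,\epsilon).$$

Products of two off-diagonal blocks have order $2r$. So the new profile has order $r$, with leading blocks

$$e^{-i(a+\theta)E_l}Z_{jl}(\eta+L\epsilon,\epsilon)+e^{-i(a+\theta)E_j}Z_{jl}(\eta,\epsilon). \tag{3}$$

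This operation never raises the degree of a block in $\eta$, and it leaves vanishing blocks equal to zero.

For a chosen pair $j\neq l$, take $\theta>0$ with $e^{-i(a+\theta)(E_j-E_l)}=-1$. Then Eq. (3) is a phase times

$$Z_{jl}(\eta+L\epsilon,\epsilon)-Z_{jl}(\eta,\epsilon).$$

This difference has lower degree in $\eta$, and it vanishes if that degree was zero. After $r+1$ such doublings for each pair, with $\theta$ chosen afresh each time, all the $Z_{jl}$ vanish. The profile then has order $r+1$. Induction finishes the proof. ∎

### C. Weak driving, to all orders

Prolong $f_0$ to a profile $f$ of order $2\nu+1$. Let the pauses $\mathbf t$ of the initial segment $f_0$ vary around their values $\mathbf t^0$, and keep the rest of $f$ fixed. Write $X(\mathbf t)=X_f(x,\epsilon)$ and define

$$\mathcal F(\mathbf t)=\big(X(\mathbf t)^\dagger\,iD\,X(\mathbf t)\big)^\perp\in\mathfrak m .$$

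At $\mathbf t^0$ we have $X^\dagger DX=D+O(\epsilon^{2\nu+1})$. Hence $\mathcal F(\mathbf t^0)=O(\epsilon^{2\nu+1})$.

The later segments multiply $X$ on the left and do not depend on $\mathbf t$. Therefore

$$\partial\mathcal F/\partial t_i=[X^\dagger iDX,\xi_i]^\perp,$$

with the $\xi_i$ of Lemma 1. Since $\operatorname{ad}_{iD}$ is invertible on $\mathfrak m$, the derivative $\mathcal F'(\mathbf t^0)$ has a right inverse $S$ with $\|S\|\le C\epsilon^{-\nu}$.

The second derivatives of $\mathcal F$ are bounded uniformly in $\epsilon$. So for $u\in\mathfrak m$,

$$u-\mathcal F(\mathbf t^0+Su)=-\mathcal F(\mathbf t^0)+O(\epsilon^{-2\nu}\|u\|^2).$$

On a ball of radius $C'\epsilon^{2\nu+1}$, the last term is $O(\epsilon^{2\nu+2})$. For suitable $C'$ and small $\epsilon$, the left side therefore maps this ball into itself. Brouwer's theorem gives a zero $\mathbf t^*=\mathbf t^0+O(\epsilon^{\nu+1})$ of $\mathcal F$. All the pauses remain positive.

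At $\mathbf t^*$, the matrix $X^\dagger DX$ is block diagonal, close to $D$, and has the same eigenvalues as $D$. Its $j$th block must then be $E_j\Pi_j$. Thus $X$ commutes with $D$, and $X^\perp=0$.

This gives a smooth monotone shortcut from $x$ to $x+\delta$ for every sufficiently small $\delta>0$. Its slope is $O(\delta)$ and its duration is bounded as $\delta\to0$. Taking $x=\lambda_0$ proves the last sentence of Theorem 1.

The $\xi_i$ change only by $O(\epsilon^{\nu+1})$ between $\mathbf t^0$ and $\mathbf t^*$, so they still span $\mathfrak g$. Consequently, *$X(\mathbf t)$ covers a neighborhood of $X(\mathbf t^*)$ in $G$ as $\mathbf t$ varies near $\mathbf t^*$.*

### D. Arbitrary driving strength

Apply the preceding result to the family $-\mathcal H(-\lambda)$ at the point $-x$, and call the protocol $\tilde\lambda$. Then $-\tilde\lambda(\tau-t)$ increases from $x-\delta$ to $x$. Its propagator under $\mathcal H$ is the adjoint of the one just found, so it is also a shortcut. Small steps can therefore both end and start at any point that is not a crossing.

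Take a compact interval without crossings. Consider the supremum of the points reachable from its left end by finitely many such steps, all with slope at most $v_{\max}$. A step ending at the supremum shows that it is reachable. A step starting there shows that it is the right end. This proves the theorem when there are no crossings.

In general, fix one step from Sec. III C inside $(\lambda_0,\lambda_1)$ and away from the crossings. Traverse an interval of length at most $2\eta$ around each crossing by any smooth monotone ramp of allowed slope. Cover the remaining intervals by exact shortcuts.

By Eq. (2), the ramp through a crossing has propagator $e^{-i\int D\,dt}$ times an element of $G$ at distance $O(\eta)$ from the identity, whatever its duration. The number of crossings is fixed, and conjugation is an isometry of $G$. The total propagator therefore has the form

$$A_0A_1\,X(\mathbf t)\,B_1B_0,$$

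where $A_0,B_0$ are block diagonal and $A_1,B_1$ are within $O(\eta)$ of the identity. None of these four factors depends on $\mathbf t$.

For small $\eta$, the covering property lets us solve $X(\mathbf t)=A_1^{-1}X(\mathbf t^*)B_1^{-1}$. The total propagator is then block diagonal. This proves Theorem 1. ∎

## IV. Conservation of the adiabatic invariant

Equation (1) restores the population of every level. The entire distribution of work in the two-point measurement scheme is therefore the quasistatic one. The same protocol works at every initial temperature.

This conservation concerns the end of the process, and it cannot be required at every instant. The term $R^\dagger\mathcal AR$ in Eq. (2) is purely off-diagonal. If $X^\perp$ vanished at all times, then $\dot\lambda\mathcal A$ would vanish, and the eigenspaces would not move. A shortcut without auxiliary terms creates excitations and later cancels them.

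## V. Examples

### A. Cosine relaxation function

Write $\lambda(t)=\lambda_0+g(t)\delta\lambda$. For the relaxation function $\Psi_0(t)=\Psi_0(0)\cos\omega t$, linear response gives [3,4]

$$W_{\rm ex}=\frac{\delta\lambda^2}{2}\Psi_0(0)\left|\int_0^\tau\dot g(t)e^{i\omega t}dt\right|^2 .$$

If $\dot g\ge0$ and $\omega\tau<\pi$, then $\int\dot g\cos[\omega(t-\tau/2)]\,dt>0$. A monotone shortcut thus needs $\tau\ge\pi/\omega$, and the threshold $\tau_0$ in Theorem 1 cannot be removed.

For a spin one-half, a familiar jump protocol [9,19] reaches this value in the weak limit. One jumps to the field that bisects the initial and final directions, waits half a precession period, and jumps to the final field.

### B. Transverse-field quantum Ising chain

Take the coupling as the unit of energy, and let

$$\mathcal H(\Gamma)=-\sum_{n=1}^N\sigma^x_n\sigma^x_{n+1}-\Gamma\sum_{n=1}^N\sigma^z_n,$$

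with periodic boundary conditions and $N\ge4$ even. The Jordan–Wigner transformation [21] reduces the dynamics to independent pairs of modes $\pm k$. Each pair is a two-level system with Hamiltonian $2h_k$, where

$$h_k(\Gamma)=(\Gamma-\cos k)\hat\sigma^z+\sin k\,\hat\sigma^x,\qquad k=k_j=\frac{j\pi}{N},\quad 1\le j<N .$$

Odd $j$ belong to the even-parity sector and even $j$ to the odd-parity sector. Singly occupied pairs and the unpaired modes $k=0,\pi$ only acquire phases. A protocol is therefore a shortcut for the whole chain if none of these two-level systems ends with a transition. For $\Gamma>0$, the ground state is the product of the lower states with odd $j$.

**Theorem 2.** *Fix distinct fields $\Gamma_0,\Gamma_1>0$. They may lie on either side of the critical point $\Gamma=1$, or at it. There are constants $c,C>0$, independent of $N$, such that:*

*(a) There is a smooth monotone shortcut from $\Gamma_0$ to $\Gamma_1$, for all levels of the chain, with $\tau\le CN\log N$.*

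*(b) Every real integrable $\Gamma(t)$ that takes the ground state of $\mathcal H(\Gamma_0)$ to that of $\mathcal H(\Gamma_1)$ has $\tau\ge cN-C$.*

Part (a) is proved in Appendix A. To prove part (b), note that the $h_k$ are real and symmetric. Reversing a protocol in time transposes its propagator, so the two endpoints can be exchanged. We may thus assume $\Gamma_1\neq1$.

Put $z=e^{ik}$ and continue the pair propagator $U$ to all complex $z\ne0$. For $i=0,1$, the square of $h_k(\Gamma_i)$ is the scalar

$$e_i(z)=(\Gamma_i-z)(\Gamma_i-z^{-1}).$$

Define

$$\chi(z)=\tfrac12\operatorname{tr}\{\hat\sigma^z\,U\,h_k(\Gamma_0)\,U^{-1}\}.$$

This function is holomorphic for $z\neq0$. Conjugation by $\hat\sigma^z$ shows that it is even in $k$. Exact transfer of the ground state gives

$$\chi=(\Gamma_1-\cos k)\sqrt{e_0/e_1}$$

at all $N$ roots of $z^N=-1$.

I now build a holomorphic function $\Theta$ that vanishes at these roots, but takes a known nonzero value at a point $z_*$.

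If $\Gamma_0\Gamma_1\ne1$, take $\Theta=e_1\chi^2-(\Gamma_1-\cos k)^2e_0$ and $z_*=\Gamma_1$. Since $e_1(z_*)=0$,

$$\Theta(z_*)=-\tfrac14(\Gamma_1-\Gamma_1^{-1})^2(\Gamma_0-\Gamma_1)(\Gamma_0-\Gamma_1^{-1})\ne0 .$$

If $\Gamma_0\Gamma_1=1$, then $e_0=\Gamma_0^2e_1$. Take $\Theta=\chi-\Gamma_0(\Gamma_1-\cos k)$ and $z_*=1$. At this point $U$ commutes with $\hat\sigma^z$, so $\Theta(z_*)=2(\Gamma_0-1)\neq0$.

In both cases, $\Theta(z_*)$ is independent of the protocol and of $N$.

Let $r=e\max(\Gamma_1,\Gamma_1^{-1})$. On the circles $|z|=r^{\pm1}$, the field term of $2h_k$ is Hermitian and the remaining term has norm at most $4r$. Hence $\|U^{\pm1}\|\le e^{4r\tau}$ and $|\Theta|\le Ce^{16r\tau}$ there.

The function $\Theta/(z^{N/2}+z^{-N/2})$ is holomorphic between the circles. The maximum principle gives

$$|\Theta(z_*)|\le\frac{2(r/e)^{N/2}}{r^{N/2}-r^{-N/2}}\,Ce^{16r\tau}\le C'e^{16r\tau-N/2}.$$

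Therefore $\tau\ge N/(32r)-C''$, which proves part (b). ∎

## VI. Discussion

### A. Switching time

The bound in Theorem 2(b) does not involve the size of the field. It holds for Dirac kicks and for every regularization of the singular protocols of Ref. [4]. The freedom of switching time found there is thus a feature of the second-order approximation. At any fixed $\delta\Gamma\ne0$, an exact shortcut needs a time that grows linearly with the chain, even far from the critical point.

### B. Thermodynamic limit

Suppose that a finite-time protocol left every mode of the infinite chain unexcited. Then $\Theta$ would vanish on the unit circle, and hence identically, contradicting $\Theta(z_*)\neq0$. So the infinite chain has no exact shortcut, and Theorem 1 cannot be extended to all infinite systems.

For finite $N$, a ramp through the critical point obeys the same bound $O(N\log N)$ as a ramp inside one phase. A linear ramp through that point needs a time of order $N^2$ merely to become approximately adiabatic [12].

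## VII. Final remarks

Exact shortcuts to adiabaticity require neither weak driving, nor singular protocols, nor auxiliary operators. A smooth monotone ramp of the original parameter suffices for every finite quantum system. For the Ising chain, its duration is within a logarithmic factor of the best possible for any field protocol.

Three limitations remain. The final adjustments are obtained as fixed points, and not in closed form. Theorem 1 gives no useful bound on $\tau_0$ in terms of the dimension, since each echo more than doubles the duration. Finally, I have not determined whether the logarithm in Theorem 2(a) is necessary.

## Appendix A: Monotone protocol of the transverse-field quantum Ising chain

The protocol has up to three stages. An analytic ramp makes the transition amplitudes exponentially small in the mode frequency. If the endpoint is critical, a second stage removes the amplitudes of the slow modes. A last stage, of exponentially small height, removes what is left in all modes.

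### 1. Notation

We may reverse protocols and join two of them at $\Gamma=1$. It therefore suffices to treat a field that moves toward the critical point without passing it.

Introduce a new parameter $m$ and a new time $s$, and for each mode a number $\mu$ and a frequency $\omega$:

$$m=\frac{\Gamma-1}{2\sqrt\Gamma},\qquad ds=8\sqrt\Gamma\,dt,\qquad \mu=\sin\frac k2,\qquad \omega=\sqrt{m^2+\mu^2}.$$

The parameter $m$ increases with $\Gamma$. Durations in $s$ and in $t$ are comparable. Also $j/N\le\mu_j\le1$.

The level splitting of $2h_k$ is $8\sqrt\Gamma\,\omega$. Its Bloch angle has $m$-derivative $-2\kappa$, where

$$\kappa(m)=\frac{\sin k}{4\omega^2\sqrt{1+m^2}}\le\frac N2 .$$

With a suitable choice of signs, the upper and lower adiabatic amplitudes $\alpha,\beta$ obey

$$\alpha'=ve^{i\Phi}\beta,\qquad\beta'=-ve^{-i\Phi}\alpha,\qquad v=-\kappa m',\qquad\Phi'=\omega . \tag{A1}$$

Changing the sign of $m$ only changes the sign of $\alpha$. So assume that $m$ decreases from $m_0$ to $m_1\ge0$.

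A stage sends $\alpha$ to $\bar a\alpha+b\beta$, where $|a|^2+|b|^2=1$ and

$$b=\sum_{n\ \rm odd}(-1)^{\frac{n-1}2}\int_{s_1>\dots>s_n}v(s_1)\cdots v(s_n)\,e^{i[\Phi(s_1)-\Phi(s_2)+\dots+\Phi(s_n)]}\,d^ns . \tag{A2}$$

Thus $|\alpha|$ grows by at most $|b|$. The stage removes the excitation if

$$b=-\bar a\alpha/\beta. \tag{A3}$$

Put $T=KN$ and $\varepsilon=e^{-AN}$. The constants $A$ and $K$ are chosen at the end, with $K$ large. Below, $C$ and $c$ depend only on $m_0$ and $m_1$. We may take $N$ large, since Theorem 1 covers the finitely many other values.

Let $\rho(x)=C_0e^{-\cosh x}$ have unit integral, and let $F(x)=\int_{-\infty}^x\rho$. For real $x$ and $|u|\le1$,

$$|\rho(x+iu)|\le\rho_*(x):=C_0e^{-(\cosh x)/2}.$$

Consequently $\hat\rho(\xi)=\int\rho(x) e^{i\xi x}dx=O(e^{-|\xi|})$.

The first two stages are initially defined on the whole $s$ axis. Outside a window of length $O(T\log T)$, they are within $O(e^{-T})$ of their limits. On unit intervals next to the window, I multiply $m-m(\pm\infty)$ by smooth monotone cutoffs. This produces a smooth monotone protocol with the same endpoints. It changes $b$ by $O(Ne^{-T})$, because this bounds $\int|v|\,ds$ over the tails both before and after the cutoff.

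### 2. Analytic ramp

Put $m_*=m_1+\varepsilon$ if $m_1>0$, and $m_*=\varepsilon+1/T$ if $m_1=0$. Let $\Lambda=\log(m_0/m_*)$ and $M=\lceil\Lambda\rceil=O(\log T)$. Define

$$m(s)=m_0\exp\Big[-\frac\Lambda M\sum_{l=1}^MF(s/T-l)\Big].$$

This ramp decreases from $m_0$ to $m_*$. I estimate its amplitude by the complex-time method [22].

For $|\operatorname{Im}s|\le T$, put $x=\operatorname{Re}s/T$. Then $|m'/m|\le q(x)/T$, where

$$q(x)=\sum_{l=1}^M\rho_*(x-l)\le C.$$

There is therefore an absolute constant $\gamma\in(0,1]$ such that

$$|\log m(s)-\log m(\operatorname{Re}s)|\le\pi/8\qquad\text{for }|\operatorname{Im}s|\le\gamma T.$$

Denote values at $\operatorname{Re}s$ by a subscript r. In this strip, Eq. (A1) is holomorphic and

$$|\arg\omega|\le\frac\pi8,\qquad\operatorname{Re}\omega\ge\frac{\omega_{\rm r}}2,\qquad|v|\le\frac CT\,q(x)\,\varphi(m_{\rm r}),$$

where $\varphi(m)=m\mu/(m^2+\mu^2)\le1/2$.

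I claim that $\int q\,\varphi(m_{\rm r})\,dx\le C$. The integral of $q$ outside $[0,M+1]$ is bounded, and so is its whole integral if $M=1$. If $M\ge2$, then $\Lambda/M\ge1/2$, and $-d\log m_{\rm r}/dx\ge\rho(1)/2$ on $[0,M+1]$. This interval therefore contributes at most $C\int_0^\infty\varphi(m)\,dm/m=C\pi/2$, which proves the claim.

Put $h=\gamma T/4$ and $\omega_*=(m_*^2+\mu^2)^{1/2}$. The phase $\Phi$ is real on the real axis, and $\operatorname{Im}\Phi$ increases vertically at rate $\operatorname{Re}\omega\ge\omega_*/2$. So the curve $\operatorname{Im}\Phi=2h\omega_*$ is a graph inside the strip. Its slope is at most $\tan(\pi/8)$.

Integrate Eq. (A1) along this curve. The vertical connections at infinity contribute nothing, since $v\to0$ there while $e^{\pm i\Phi}$ stays bounded. Every exponential in Eq. (A2) now has modulus $e^{-2h\omega_*}$, and $\int|v||ds|\le C$. After the cutoff, the amplitudes thus satisfy

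$$|\alpha_j|\le Ce^{-2h\sqrt{m_*^2+\mu_j^2}}+CNe^{-T}. \tag{A4}$$

If $m_1>0$, this is at most $Ce^{-cKN}$ for all $j$, and we go directly to the last stage.

### 3. Slow modes at the critical point

Let $m_1=0$ and $\varepsilon\le1/T$. Equation (A4) gives $|\alpha_j|\le Ce^{-2h\mu_j}$, which is at most $1/2$ for large $K$.

Put $n=N/2$ and $\mu_{-l}=-\mu_l$. Define the second stage by $m(+\infty)=\varepsilon$ and

$$m'(s)=-\frac{\rho(s/T)}{T^2}\,[1+p(s)],\qquad p(s)=\sum_{l=-n}^nz_le^{-i\mu_ls},\qquad z_{-l}=\bar z_l .$$

As unknowns I use the moments

$$y_j=\int\frac{\rho(s/T)}T\,p(s)\,e^{i\mu_js}ds=\sum_l\hat\rho\big(T(\mu_j-\mu_l)\big)z_l,\qquad|j|\le n,$$

with the norm $\|y\|^2=\sum_j|y_j|^2e^{2h|\mu_j|}$.

These frequencies are separated: $|\mu_j-\mu_l|\ge|j-l|/N$ for $|j|,|l|\le n$. As in Ingham's inequalities [23], the map $z\mapsto y$ is therefore nearly diagonal. Its diagonal entries are $1$, and its weighted off-diagonal entries are at most $Ce^{-K|j-l|/2}$. Hence $\|y-z\|\le Ce^{-K/2}\|z\|$.

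Every $y$ in the ball

$$\mathcal B=\{y:\ y_0=0,\ y_{-j}=\bar y_j,\ \|y\|\le1\}$$

thus determines a unique $z$, with $\|z\|\le2$. We have $|z_0|\le Ce^{-K/2}$, and the Cauchy–Schwarz inequality gives $\sum_{l\ne0}|z_l|\le Ce^{-\gamma K/4}$. So $|p|\le1/2$ on the real axis, and the stage is monotone. The condition $y_0=0$ makes it start at $m_*$.

For $|u|\le h$, the same separation gives

$$\int\frac{T\,|p(s+iu)|^2}{\pi(T^2+s^2)}\,ds\le\sum_{j,l}|z_jz_l|\,e^{h(|\mu_j|+|\mu_l|)}e^{-T|\mu_j-\mu_l|}\le C .$$

Since $(1+|x|)\rho_*(x)\le C/(1+x^2)$, another use of Cauchy–Schwarz yields

$$\int(1+|s|/T)\,|m'(s+iu)|\,ds\le C/T . \tag{A5}$$

In particular, $|m|\le C/T$ throughout the strip $|\operatorname{Im}s|\le h$.

Put $\delta_j=1/(T\mu_j)\le1/(Kj)$. In this strip,

$$\kappa=\frac{\cos(k_j/2)}{2\mu_j}\,[1+O(\delta_j^2)],\qquad\Phi=\mu_js+\psi(s),\qquad|\psi'|\le\frac{C\delta_j}T,$$

where $\psi(0)=0$ and $\psi$ is real on the real axis.

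Evaluate Eq. (A2) on the line $\operatorname{Im}s=h$. There

$$|\operatorname{Im}\psi|\le C\delta_j,\qquad |e^{i\psi}-1|\le C\delta_j(1+|s|/T),\qquad \int|v||ds|\le C\delta_j.$$

It follows that $|b_j|\le C\delta_je^{-h\mu_j}$ for every mode. The terms of order three and higher sum to $O(\delta_j^3e^{-h\mu_j})$.

By Eq. (A5), replacing $\kappa$ and $\Phi$ by their leading parts in the first term costs $O(\delta_j^2e^{-h\mu_j})$. For $1\le j\le n$, the remaining integral is

$$\int(-m')e^{i\mu_js}ds=\frac{\hat\rho(T\mu_j)+y_j}T .$$

Since $\hat\rho(T\mu_j)=O(\delta_je^{-h\mu_j})$ and $\cos(k_j/2)\ge1/\sqrt2$, we obtain

$$b_j=\frac{\delta_j\cos(k_j/2)}2\Big[y_j+O\big(\delta_je^{-h\mu_j}\big)\Big],\qquad1\le j\le n. \tag{A6}$$

The cutoff error $O(Ne^{-T})$ is absorbed in these bounds, because $\delta_j\ge1/T$ and $h\le T/4$.

By Eq. (A6), the conditions (A3) for $1\le j\le n$ take the form $y_j=Y_j(y)$. Each $Y_j$ is continuous on $\mathcal B$, and

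$$|Y_j|\le C\big(\delta_j+\delta_j^{-1}e^{-h\mu_j}\big)e^{-h\mu_j}\le C\delta_je^{-h\mu_j}.$$

The last step uses $h\mu_j=\gamma/(4\delta_j)$. Set $Y_0=0$ and $Y_{-j}=\bar Y_j$. Then $\|Y\|\le C/K\le1$, and Brouwer's theorem gives a solution in $\mathcal B$.

After this stage, $\alpha_j=0$ for $j\le n$. The other modes have $\mu_j\ge1/\sqrt2$, so $|\alpha_j|\le Ce^{-h/2}$.

In both the critical and the noncritical case, we have now reached $m_1+\varepsilon$ with

$$\max_j|\alpha_j|\le Ce^{-cKN}. \tag{A7}$$

### 4. Removal of the remainder

Let $\omega_j$ and $\kappa_j$ now denote values at $m_1$, and put $\Omega=(1+m_1^2)^{1/2}$. Then $j/N\le\omega_j\le\Omega$ and $\kappa_j\ge c/N$. Take

$$m(s)=m_1+\varepsilon\int_s^\infty w(s')\,ds',$$

where $w$ is a smooth probability density supported in $|s|\le CN\log N$. Since $|\partial_m\omega|\le1$ and $|\partial_m\kappa|\le CN^2$, Eq. (A2) gives

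$$b_j=\varepsilon\kappa_j\hat w(\omega_j)+O(\varepsilon^2N^3). \tag{A8}$$

I will choose $w=w_0+w_1$, where $w_0$ produces no first-order excitation and $w_1$ is a correction. All densities below are centered at zero.

To build $w_0$, convolve the uniform densities of lengths $2\pi/\omega_j$, $1\le j<N$, with a smooth density supported in a unit interval. The result is supported in an interval of length

$$\ell=1+\sum_j2\pi/\omega_j=O(N\log N).$$

Convolve once more with the uniform density of length $L=\ell+2N+1$, and call the result $w_0$. Then $\hat w_0(\omega_j)=0$ for all $j$, and $w_0=1/L$ on $|s|\le N+1/2$.

To build $w_1$, let $B$ be the convolution of $2N$ uniform densities of length $1/\Omega$ with one fixed smooth density supported in an interval of that length. It is supported in $|s|\le N+1/2$, and it satisfies

$$|\hat B(\omega)|\ge(\cos\tfrac12)^{2N+1}\quad(|\omega|\le\Omega),\qquad\|B^{(r)}\|_\infty\le C(2\Omega)^r\quad(r\le2N).$$

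Given complex numbers $y_1,\dots,y_{N-1}$, let $Q$ be the polynomial of degree at most $2N-2$ with

$$Q(0)=0,\qquad Q(\omega_j)=y_j/\hat B(\omega_j),\qquad Q(-\omega_j)=\overline{Q(\omega_j)} .$$

Put $w_1=Q(i\partial_s)B$. This function is real, has zero integral, and satisfies $\hat w_1(\omega_j)=y_j$.

The numbers $\cos k_j$ are the zeros of the Chebyshev polynomial of the second kind of degree $N-1$. Differentiating that polynomial gives

$$\prod_{i\ne j}|\omega_j^2-\omega_i^2|=\prod_{i\ne j}\frac{|\cos k_j-\cos k_i|}2=\frac{N}{2^{2N-3}\sin^2k_j}\ge4^{-N}.$$

By Lagrange's formula, the coefficients of $Q$ are at most $e^{CN}\max_j|y_j|$. Hence there is a constant $C_1$, depending only on $m_1$, such that

$$\|w_1\|_\infty\le\frac{e^{C_1N}}L\max_j|y_j| .$$

On the polydisc $\max_j|y_j|\le e^{-C_1N}$, the function $w=w_0+w_1$ is therefore a smooth probability density. The stage is then smooth and monotone.

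Now choose $A=C_1+1$. Then choose $K$ large enough for the preceding stages and for Eq. (A7) to give $|\alpha_j|\le\varepsilon^2$. For large $N$, the requirements $\varepsilon\le1/T$ and $m_*<m_0$ hold.

By Eq. (A8), the conditions (A3) for all $N-1$ modes take the form $y_j=Y_j(y)$, with $Y_j$ continuous and

$$|Y_j|\le C\varepsilon N^4\le e^{-C_1N}.$$

Brouwer's theorem gives a solution in the polydisc. Every $\alpha_j$ then vanishes exactly.

Each stage is smooth and monotone and lasts $O(N\log N)$. This proves Theorem 2(a). ∎

## References

1. M. Demirplak and S. A. Rice, J. Phys. Chem. A **107**, 9937 (2003); M. V. Berry, J. Phys. A **42**, 365303 (2009).
2. A. del Campo, M. M. Rams, and W. H. Zurek, arXiv:1206.2670.
3. T. V. Acconcia and M. V. S. Bonança, arXiv:1502.03625; T. V. Acconcia, M. V. S. Bonança, and S. Deffner, Phys. Rev. E **92**, 042148 (2015).
4. P. Nazé, Phys. Rev. E **112**, 024116 (2025), arXiv:2305.17802.
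5. P. Nazé, arXiv:2606.01988.
6. F. Petiziol, B. Dive, F. Mintert, and S. Wimberger, arXiv:1807.10227.
7. V. Jurdjevic and H. J. Sussmann, J. Differential Equations **12**, 313 (1972); A. J. Krener, SIAM J. Control **12**, 43 (1974).
8. K. Beauchard and C. Laurent, arXiv:1001.3288.
9. Y. Liu and Z.-Y. Wang, arXiv:2211.02543.
10. R. Barankov and A. Polkovnikov, arXiv:0804.2894.
11. T. Caneva, T. Calarco, R. Fazio, G. E. Santoro, and S. Montangero, arXiv:1011.6634.
12. N. Wu, A. Nanduri, and H. Rabitz, arXiv:1409.1622.
13. A. Grabarits, F. Balducci, B. C. Sanders, and A. del Campo, arXiv:2407.09596.
14. V. R. Arezzo, K. Thengil, and G. E. Santoro, arXiv:2606.07168.
15. U. Kol, M. Ben-Shahar, K. Sulimany, and D. Englund, arXiv:2606.29687.
16. *Preparation of $L$-qubit TFIM ground states can be done in $L/2$ layers of VQCS*, arXiv:2612.25459.
17. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. II, Secs. 4 and 6.
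18. H. J. Sussmann, SIAM J. Control Optim. **25**, 158 (1987).
19. O. J. M. Smith, Proc. IRE **45**, 1249 (1957); N. C. Singer and W. P. Seering, J. Dyn. Syst. Meas. Control **112**, 76 (1990).
20. K. Khodjasteh and D. A. Lidar, Phys. Rev. Lett. **95**, 180501 (2005).
21. P. Pfeuty, Ann. Phys. **57**, 79 (1970); J. Dziarmaga, Phys. Rev. Lett. **95**, 245701 (2005).
22. A. Joye, H. Kunz, and C.-E. Pfister, Ann. Phys. **208**, 299 (1991).
23. A. E. Ingham, Math. Z. **41**, 367 (1936).
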